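\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{prob}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\mc}{\mathcal}
\newcommand{\id}{\mathrm{id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Amenability and normal, virtual diagonals]{Amenability and operator normal, virtual diagonals for Fourier-Stieltjes algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Operator Connes-amenability of the Fourier-Stieltjes algebra $B(G)$ does not characterize amenability of $G$, since it holds for free groups. We show that normal, virtual diagonals do give a characterization: a locally compact group $G$ is amenable if and only if $B(G\times G)$ has an operator normal, virtual diagonal. For almost connected groups and discrete linear groups, among others, $G\times G$ may be replaced by $G$. Moreover, $B(G)$ has no such diagonal when $G$ is a discrete group containing $\F_2$ or an infinite group with property (T). In particular, $B(\F_2)$ is operator Connes-amenable without having an operator normal, virtual diagonal, which answers a question of Runde, Spronk and Wiersma.
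\end{abstract}

\maketitle

\section{Introduction}

Three of the four classical Banach algebras of a locally compact group $G$ are known to detect its amenability through the existence of a diagonal. Johnson \cite{J} proved that $G$ is amenable exactly when $L^1(G)$ is amenable, and Ruan \cite{Ruan} that this happens exactly when the Fourier algebra $A(G)$ is operator amenable. For the measure algebra $M(G)$ the weak* topology has to be taken into account, and the theory of von Neumann algebras offers two ways of doing so: Connes-amenability, and the existence of a normal, virtual diagonal in the sense of Effros \cite{Eff}. The second property implies the first, and is also known as strong Connes-amenability \cite{Run01}. Runde \cite{Run03} showed that for $M(G)$ both are equivalent to the amenability of $G$.

The fourth algebra, the Fourier-Stieltjes algebra $B(G)$, has lacked such a theorem. If its operator space structure is ignored, it is Connes-amenable only for virtually abelian groups \cite{RU}. Operator Connes-amenability errs in the other direction: Runde and Spronk \cite{RS} proved that it holds for amenable groups, but also for the free group $\F_2$. The first groups for which it fails were found by Runde, Spronk and Wiersma \cite{RSW}. These are the discrete groups without the factorization property, and the non-compact property (T) groups whose almost periodic compactification is finite. With the case of $M(G)$ in mind, they asked the following.

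\begin{prob}[{\cite[Problem 5.8]{RSW}}]\label{prob:RSW}
Does every operator Connes-amenable Fourier-Stieltjes algebra have an operator normal, virtual diagonal?
\end{prob}

We show that the answer is negative, and that the stronger property yields a weak* version of Ruan's theorem.

\begin{theorem}\label{thm:main}
Let $G$ be a locally compact group.
\begin{enumerate}
\item $G$ is amenable if and only if $B(G\times G)$ has an operator normal, virtual diagonal.
\item Suppose that $G$ is almost connected, or is discrete and linear over some field. Then $G$ is amenable if and only if $B(G)$ has an operator normal, virtual diagonal.
\item If $G$ is discrete and contains $\F_2$ or an infinite group with property (T), then $B(G)$ has no operator normal, virtual diagonal.
\end{enumerate}
\end{theorem}

Most of this follows from a structure theorem proved in Section \ref{sec:LC}: if $B(G)$ has an operator normal, virtual diagonal, then the natural complement of every weak*-closed translation invariant ideal of $B(G)$ is a subalgebra. Consequently, a tensor product of non-tempered representations of $G$ is never tempered, and any two non-amenable open subgroups of $G$ have non-amenable intersection. Property (T) requires a different argument, which is given in Section \ref{sec:discrete}. We do not know whether part (2) holds for all groups, and we do not determine when $B(G)$ is operator Connes-amenable. Section \ref{sec:end} lists the conditions that a counterexample to the former would have to meet.

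The closest earlier result is Runde's theorem \cite{Run06} that $\mathrm{WAP}(G)^*$ has no normal, virtual diagonal when $G$ is a non-compact SIN group. The idea of using such a diagonal to split off a weak*-closed ideal comes from that paper, where the conclusion rests on the structure of the weakly almost periodic compactification. Our argument instead evaluates the diagonal on two triangular sums built from an approximate identity, and compares the results by summation by parts.

\section{Preliminaries}

\subsection{Fourier-Stieltjes algebra}

We refer to \cite{Ey} for $B(G)$, to \cite{ER} for operator spaces and to \cite{BHV} for unitary representations. We write $\pi_{\xi,\eta}(s)=\la\pi(s)\xi,\eta\ra$, and $B_\pi$ for the weak*-closed span of the coefficients of $\pi$ in $B(G)=C^*(G)^*$. A representation is \emph{tempered} if it is weakly contained in the left regular representation $\lambda$. A \emph{state} in $B(G)$ is a positive definite function $u$ with $u(e)=1$.

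We regard $G$ and the multiplier algebra $\mc M(C^*(G))$ as subsets of $W^*(G)=B(G)^*$, and let $\varepsilon(a)=\la a,1_G\ra$ be the trivial character. For $a\in W^*(G)$ and $u\in B(G)$, define $u.a\in B(G)$ by $\la b,u.a\ra=\la ab,u\ra$. Thus $(u.s)(t)=u(st)$ for $s,t\in G$, and $s\mapsto u.s$ is norm continuous.

The dual of the operator space projective tensor product $B(G)\widehat\otimes B(G)$ is
$$\mc W=W^*(G)\bar\otimes W^*(G).$$
The adjoint of multiplication is the normal $*$-homomorphism $\Delta\colon W^*(G)\to\mc W$ with $\Delta(s)=s\otimes s$. For $u\in B(G)$ put
$$T_u=(u\otimes\id)\Delta,\qquad L_u=T_u\otimes\id,\qquad R_u=\id\otimes T_u,$$
so that $\la T_ua,v\ra=\la a,uv\ra$. These maps are normal, have norm at most $\|u\|$, and are unital and completely positive when $u$ is a state. The map $T_u$ preserves $C^*(G)$. It also preserves $\mc M(C^*(G))$, since $\Delta$ restricts to a non-degenerate homomorphism from $C^*(G)$ into $\mc M(C^*(G)\otimes_{\min}C^*(G))$.

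A weak*-closed subspace $I\subset B(G)$ which is invariant under left and right translations is the annihilator of a closed ideal $J$ of $C^*(G)$. It is an ideal of $B(G)$ exactly when $T_u(J)\subset J$ for all $u$, and in that case we call $J$ \emph{invariant}. The \emph{support} of $J$ is the central projection $z\in W^*(G)$ with $J^{**}=zW^*(G)$. Then
$$B(G)=I\oplus J^*,\qquad\text{where } J^*=\{u\in B(G):u=u.z\},$$
and a state $u$ belongs to $I$ exactly when $\la z,u\ra=0$. The main example is $I=B_\lambda$, $J=\ker\lambda$.

We use Dini's theorem in the following form: an increasing net of positive elements of $C^*(G)$ whose supremum in $W^*(G)$ belongs to $C^*(G)$ converges in norm.

\subsection{Operator normal, virtual diagonals}

The \emph{slices} of $x\in\mc W$ are the elements $(u\otimes\id)(x)$ and $(\id\otimes u)(x)$ with $u\in B(G)$. Let $\mc F(G)$ be the set of $x\in\mc W$ all of whose slices lie in $C^*(G)$. These are precisely the separately weak*-continuous elements of $(B(G)\widehat\otimes B(G))^*$. The space $\mc F(G)$ contains $\Delta(C^*(G))$, and the two module actions of $B(G)$ on it are given by the maps $L_u$ and $R_u$. The usual definition therefore reads as follows.

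\begin{defn}
An \emph{operator normal, virtual diagonal} for $B(G)$ is a functional $D\in\mc F(G)^*$ such that
$$D(L_ux)=D(R_ux)\quad\text{and}\quad D(\Delta(a))=\varepsilon(a)$$
for all $u\in B(G)$, $x\in\mc F(G)$ and $a\in C^*(G)$. We call it a \emph{normal diagonal} for short.
\end{defn}

No positivity is assumed of $D$.

\begin{lemma}\label{lem:open}
If $B(G)$ has a normal diagonal and $H$ is an open subgroup of $G$, then $B(H)$ has a normal diagonal.
\end{lemma}

\begin{proof}
The adjoint of the inclusion $C^*(H)\subset C^*(G)$ is the restriction homomorphism from $B(G)$ onto $B(H)$. Hence $\mc F(H)\subset\mc F(G)$, compatibly with $\Delta$ and the module actions, and we may restrict the diagonal.
\end{proof}

The positive half of Theorem \ref{thm:main} is a routine consequence of Ruan's theorem. See \cite{HBA} for related results on multiplier algebras.

\begin{prop}\label{prop:amen}
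If $G$ is amenable, then $B(G)$ has a normal diagonal.
\end{prop}

\begin{proof}
By \cite{Ruan}, $A(G)$ has a bounded approximate diagonal $(\phi_i)$ in $A(G)\widehat\otimes A(G)$, and hence a bounded approximate identity $(v_j)$. Taking limits along cofinal ultrafilters, put
$$D(x)=\lim_j\lim_i\la x,(v_j\otimes v_j)\phi_i\ra.$$
For $v,w\in A(G)$ we have $\|(v\otimes w-vw\otimes1)\phi_i\|\to0$. Since $A(G)$ is an ideal of $B(G)$, it follows that $\lim_i\|(uv_j\otimes v_j-v_j\otimes uv_j)\phi_i\|=0$ for $u\in B(G)$. Thus $DL_u=DR_u$. The bounded net $(v_j^2)$ tends to $1_G$ uniformly on compact sets, so $D(\Delta(a))=\lim_j\la a,v_j^2\ra=\varepsilon(a)$ for $a\in C^*(G)$.
\end{proof}

\section{Weak*-closed ideals and amenability}\label{sec:LC}

In this section we show that a normal diagonal makes the support of every invariant ideal multiplicative on $B(G)$. We begin with a way of producing elements of $\mc F(G)$.

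\begin{lemma}\label{lem:cut}
Let $J$ be an invariant ideal of $C^*(G)$, and let $y\in\mc W$. Suppose that $bc\in C^*(G)$ whenever $b\in J$ and $c$ is a slice of $y$. Then $\Delta(a)y\in\mc F(G)$ for all $a\in J$. In particular, $\Delta(C^*(G))\mc F(G)\subset\mc F(G)$.
\end{lemma}

\begin{proof}
Let $u=\pi_{\xi,\eta}$ and let $(\zeta_i)$ be an orthonormal basis of $\mc H_\pi$. Then
$$(u\otimes\id)(\Delta(a)y)=\sum_ia_iy_i,\qquad a_i=T_{\pi_{\zeta_i,\eta}}(a)\in J,\quad y_i=(\pi_{\xi,\zeta_i}\otimes\id)(y),$$
with weak* convergence. Every term lies in $C^*(G)$. We have $\sum_iy_i^*y_i\le\|y\|^2\|\xi\|^2$, while $\sum_ia_ia_i^*=T_{\pi_{\eta,\eta}}(aa^*)$ converges in norm by Dini's theorem. By the Cauchy-Schwarz inequality, $\sum_ia_iy_i$ converges in norm, so its sum is in $C^*(G)$. The other slices are handled in the same way.
\end{proof}

Next we replace a normal diagonal by one that is invariant under $\Delta(G)$.

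\begin{lemma}\label{lem:Phi}
If $B(G)$ has a normal diagonal, then there is $\Phi\in\mc W^*$ such that, for all $a\in C^*(G)$, $u\in B(G)$, $x\in\mc F(G)$ and $y\in\mc W$,
\begin{enumerate}
\item $\Phi(1)=1$ and $\Phi(\Delta(a)y)=\varepsilon(a)\Phi(y)$;
\item $\Phi(L_ux)=\Phi(R_ux)$;
\item $\Phi(L_u(\Delta(a)y))=\Phi(L_{u.a}y)$ and $\Phi(R_u(\Delta(a)y))=\Phi(R_{u.a}y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend a normal diagonal $D$ to $\mc W$ by the Hahn-Banach theorem. Choose $c\in C^*(G)$ with $\varepsilon(c)=1$, let $(k_\alpha)$ be a contractive approximate identity of $C^*(G)\cap\ker\varepsilon$, and put $c_\alpha=(1-k_\alpha)c$. Then $\varepsilon(c_\alpha)=1$ and $\|c_\alpha a-\varepsilon(a)c_\alpha\|\to0$ for $a\in C^*(G)$. So (1) holds for the ultrafilter limit
$$\Phi(y)=\lim_\alpha D(\Delta(c_\alpha)y).$$

For $s\in G$ we have $L_u(\Delta(s)y)=\Delta(s)L_{u.s}y$, as one checks for $y=t\otimes t'$ with $t,t'\in G$. Let $f\in C_c(G)$ and $\delta>0$. Write $f$ as a finite sum of disjointly supported functions $f_j\in L^1(G)$, with points $s_j\in G$ such that $\|u.s^{\pm1}-u.s_j^{\pm1}\|<\delta$ whenever $f_j(s)\neq0$. Integrating the above identity in the weak* topology gives
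\begin{align}
\Big\|\Delta(f)L_uy-\sum_jL_{u.s_j^{-1}}(\Delta(f_j)y)\Big\|&\le\delta\|f\|_1\|y\|,\label{eq:R1}\\
\Big\|L_u(\Delta(f)y)-\sum_j\Delta(f_j)L_{u.s_j}y\Big\|&\le\delta\|f\|_1\|y\|,\label{eq:R2}
\end{align}
and the same estimates hold with $R$ in place of $L$.

By Lemma \ref{lem:cut}, each $\Delta(f_j)x$ lies in $\mc F(G)$. Letting $\delta\to0$ in \eqref{eq:R1}, we get $D(\Delta(f)(L_ux-R_ux))=0$. By density we may replace $f$ by $c_\alpha$, and (2) follows. Finally, apply $\Phi$ to \eqref{eq:R2} and use (1). Since $\|u.f-\sum_j\varepsilon(f_j)\,u.s_j\|\le\delta\|f\|_1$, we obtain (3) for $a=f$, and then for all $a$ by density.
\end{proof}

The next lemma is immediate when $G$ is second countable, since $J$ then has an increasing sequential approximate identity.

\begin{lemma}\label{lem:seq}
Let $G$ be $\sigma$-compact and let $J$ be a closed ideal of $C^*(G)$ with support $z$. There is a sequence $0=h_0\le h_1\le\cdots$ in $\mc M(C^*(G))$ with supremum $z$.
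\end{lemma}

\begin{proof}
By the Kakutani-Kodaira theorem, $G$ has a compact normal subgroup $K$ with $G/K$ second countable. The isotypic projections $p_\kappa\in\mc M(C^*(G))$, $\kappa\in\widehat K$, sum to $1$, and they do so strictly by Dini's theorem. The action of $G$ on $\widehat K$ has open stabilizers, so each orbit $O$ is countable. The projection $q_O=\sum_{\kappa\in O}p_\kappa$ is a central multiplier, and $q_OC^*(G)$ is a quotient of $C^*(G/K_O)$, where $K_O=\bigcap_{\kappa\in O}\ker\kappa$. Since $K/K_O$ and $G/K$ are second countable, so is $G/K_O$. Hence $q_OJ$ is separable, and has an increasing approximate identity $(h_{k,O})_{k\ge1}$ of positive contractions. Take $h_k=\sum_Oh_{k,O}$.
\end{proof}

We can now prove the structure theorem.

\begin{theorem}\label{thm:ideal}
Suppose that $B(G)$ has a normal diagonal, and let $J$ be an invariant ideal of $C^*(G)$ with support $z$. Then
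$$\la z,uv\ra=\la z,u\ra\la z,v\ra\qquad(u,v\in B(G)).$$
In other words, the complement $J^*$ of the weak*-closed ideal $I=J^\perp$ is a subalgebra of $B(G)$.
\end{theorem}

\begin{proof}
Both sides vanish if $u$ or $v$ lies in $I$, so
\begin{equation}\label{eq:sub}
\Delta(z)\le z\otimes z,
\end{equation}
and it remains to prove that $\la z,uv\ra=1$ for states $u,v\in J^*$. We may assume that $J\neq0$. Then $1_G\notin I$, and therefore $\varepsilon(z)=1$ and $1_G\in J^*$.

We may also assume that $G$ is $\sigma$-compact. Indeed, choose positive contractions $a_n\in J$ with $\la a_n,u\ra\to1$ and $\la a_n,v\ra\to1$. They all lie in $C^*(H)$ for some open $\sigma$-compact subgroup $H$. The ideal $J\cap C^*(H)$ of $C^*(H)$ is invariant, and its support $z_H\le z$ satisfies $\la z_H,u\ra=\la z_H,v\ra=1$. By Lemma \ref{lem:open}, the $\sigma$-compact case gives $\la z,uv\ra\ge\la z_H,uv\ra=1$.

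Fix $\Phi$ and $(h_k)$ as in Lemmas \ref{lem:Phi} and \ref{lem:seq}, and put $d_k=h_k-h_{k-1}$ for $k\geq1$. Note that every $f\in J^*$ is a norm limit of elements $f.a$ with $a\in J$.

\emph{Step 1.} We claim that
\begin{equation}\label{eq:mass}
\Phi(T_fz\otimes T_gz)=f(e)g(e)\qquad(f,g\in J^*).
\end{equation}
For $a\in J$ and $b\in W^*(G)$ we have $\Delta(a)((1-z)\otimes b)=0$ by \eqref{eq:sub}. Lemma \ref{lem:Phi}(3) gives $\Phi(T_{f.a}(1-z)\otimes b)=0$. As $T_f1=f(e)1$, it follows that $\Phi(T_fz\otimes b)=f(e)\Phi(1\otimes b)$. Likewise $\Phi(b\otimes T_gz)=g(e)\Phi(b\otimes1)$. Together with $\Phi(1)=1$, these identities prove the claim.

\emph{Step 2.} Call $y\in\mc W$ \emph{admissible} if it has one of the forms $\sum_kd_k\otimes c_k$ or $\sum_kc_k\otimes d_k$, where the $c_k$ are positive contractions in $\mc M(C^*(G))$. These series converge weak*. We claim that
\begin{equation}\label{eq:move}
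\Phi(L_fy)=\Phi(R_fy)\qquad(f\in J^*,\ y\text{ admissible}).
\end{equation}
The two slices of $y$ by a state $g$ are $\sum_k\la d_k,g\ra c_k$ and $\sum_k\la c_k,g\ra d_k$. The first series converges in norm, so its sum is a multiplier. The tail $t_n=\sum_{k>n}\la c_k,g\ra d_k$ of the second satisfies $0\le t_n\le z-h_n$. Hence, for $b\in J$,
$$\|bt_n\|^2\le\|b(z-h_n)b^*\|\to0$$
by Dini's theorem. Since the states span $B(G)$, Lemma \ref{lem:cut} applies, and $\Delta(a)y\in\mc F(G)$ for all $a\in J$. Parts (2) and (3) of Lemma \ref{lem:Phi} now give $\Phi(L_{f.a}y)=\Phi(R_{f.a}y)$, which proves the claim.

\emph{Step 3.} Let
$$X=\sum_{k\ge1}d_k\otimes h_k,\qquad Y=\sum_{k\ge1}h_{k-1}\otimes d_k.$$
Since $d_k\otimes h_k+h_{k-1}\otimes d_k=h_k\otimes h_k-h_{k-1}\otimes h_{k-1}$, we have
$$X+Y=z\otimes z.$$
Let $u,v\in J^*$ be states, and let $w=(uv).z$ be the component of $uv$ in $J^*$. The ideal $I$ contains $uv-w$ and annihilates each $h_k$, so $T_{uv}h_k=T_wh_k$. Thus $R_{uv}X=R_wX$ and $L_{uv}Y=L_wY$. The elements $X$, $R_vX$ and $L_uY$ are admissible, so \eqref{eq:move} gives
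\begin{align*}
\Phi(L_uR_vX)&=\Phi(R_uR_vX)=\Phi(R_wX)=\Phi(L_wX),\\
\Phi(R_vL_uY)&=\Phi(L_vL_uY)=\Phi(L_wY).
\end{align*}
Adding these, we find that $\Phi(T_uz\otimes T_vz)=\Phi(T_wz\otimes z)$. By \eqref{eq:mass}, the left side is $1$ and the right side is $w(e)=\la z,uv\ra$.
\end{proof}

\begin{corollary}\label{cor:main}
Suppose that $B(G)$ has a normal diagonal.
\begin{enumerate}
\item The tensor product of two non-tempered representations of $G$ is not tempered.
\item The intersection of two non-amenable open subgroups of $G$ is not amenable.
\item The weak*-closed translation invariant ideals of $B(G)$ are totally ordered by inclusion.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $z$ be the support of $\ker\lambda$. A representation $\pi$ is tempered exactly when $\pi(z)=0$, and $(\pi\otimes\rho)(z)=\pi(z)\otimes\rho(z)$ by Theorem \ref{thm:ideal}. This proves (1).

If $H$ is a non-amenable open subgroup, then $1_H\notin B_\lambda$, because tempered representations restrict to tempered representations of $H$. If $H$ is amenable, then $\ell^2(G/H)$ is tempered and $1_H\in B_\lambda$. So $H$ is non-amenable exactly when $\la z,1_H\ra>0$, and (2) follows from $1_H1_{H'}=1_{H\cap H'}$.

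If $I_1$ and $I_2$ are incomparable ideals as in (3), there are states $u\in I_1\setminus I_2$ and $v\in I_2\setminus I_1$. Then $uv\in I_1\cap I_2$, which contradicts Theorem \ref{thm:ideal} for $I=I_1\cap I_2$.
\end{proof}

We deduce the first part of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:square}
If $G$ and $H$ are non-amenable locally compact groups, then $B(G\times H)$ has no normal diagonal. Consequently, $G$ is amenable if and only if $B(G\times G)$ has a normal diagonal.
\end{theorem}

\begin{proof}
Define representations of $G\times H$ by $\pi(s,t)=\lambda_G(s)$ and $\rho(s,t)=\lambda_H(t)$. Each is trivial on a closed non-amenable subgroup, so neither is tempered. But $\pi\otimes\rho$ is the regular representation of $G\times H$, and Corollary \ref{cor:main}(1) applies. The remaining implication is Proposition \ref{prop:amen}.
\end{proof}

\begin{example}\label{ex:Lp}
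Suppose that $G$ has a state $u\notin B_\lambda$ which lies in $L^p(G)$ for some $p<\infty$. Such functions underlie the exotic group C*-algebras of Brown and Guentner \cite{BG}. For large $n$ the positive definite function $u^n$ is square integrable, so it lies in $A(G)$ by Godement's theorem. By Theorem \ref{thm:ideal}, $B(G)$ has no normal diagonal.
\end{example}

A variant of this example deals with almost connected groups. The standard facts about spherical functions used below can be found in \cite{GV}.

\begin{corollary}\label{cor:conn}
An almost connected group $G$ is amenable if and only if $B(G)$ has a normal diagonal.
\end{corollary}

\begin{proof}
Let $G$ be non-amenable. By the Gleason-Yamabe theorem and the Levi decomposition, an open subgroup of $G$ has a quotient $S$ which is a connected non-compact simple Lie group with trivial centre. By Lemma \ref{lem:open} we may assume that the quotient map $q$ is defined on $G$.

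Let $K$ be a maximal compact subgroup of $S$, and parametrize the spherical functions $\varphi_\nu$ so that imaginary $\nu$ correspond to the unitary principal series. There is a non-constant positive definite $\varphi_\nu$ with $\nu$ real and non-zero. In real rank one it is supplied by the complementary series \cite{Kos}. In higher rank one takes the coefficient of the $K$-fixed unit vector in $L^2(S/P)$, for a maximal proper parabolic subgroup $P$. On real parameters, $\nu\mapsto\varphi_\nu(s)$ is convex and invariant under the Weyl group, so $\varphi_\nu\ge\varphi_0$. As $\varphi_\nu\neq\varphi_0$, there is a $K$-bi-invariant $g\ge0$ in $C_c(S)$ with
$$\int_Sg\varphi_\nu>\int_Sg\varphi_0=\|\lambda_S(g)\|.$$

Let $\varpi$ be the universal representation of $G$ and $\rho=(\lambda_S\circ q)\otimes\varpi$. Then $B_\rho$ is an ideal of $B(G)$. Choose $f\ge0$ in $C_c(G)$ whose push-forward to $S$ is $g$. Taking pointwise norms in $L^2(S,\mc H_\varpi)$ shows that $\|\rho(f)\|\le\|\lambda_S(g)\|$. Hence the state $u=\varphi_\nu\circ q$ is not in $B_\rho$. On the other hand, every non-constant positive definite spherical function on $S$ lies in $L^p(S)$ for some $p<\infty$ \cite{Cow}. So $\varphi_\nu^n\in A(S)$, and $u^n\in B_\rho$, for large $n$. By Theorem \ref{thm:ideal}, $B(G)$ has no normal diagonal. The converse is Proposition \ref{prop:amen}.
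\end{proof}

\section{Discrete Groups}\label{sec:discrete}

Corollary \ref{cor:main}(2) is easy to apply to discrete groups. It gives, in particular, the solution of Problem \ref{prob:RSW}.

\begin{corollary}\label{cor:free}
If a discrete group $G$ contains $\F_2$, then $B(G)$ has no normal diagonal. In particular,
\begin{enumerate}
\item $B(\F_2)$ is operator Connes-amenable but has no normal diagonal;
\item a discrete linear group $G$ is amenable if and only if $B(G)$ has a normal diagonal.
\end{enumerate}
\end{corollary}

\begin{proof}
The group $G$ contains $\F_4=\F_2*\F_2$, and the two free factors intersect trivially. Operator Connes-amenability of $B(\F_2)$ is \cite[Theorem 4.6]{RS}. A non-amenable linear group has a finitely generated non-amenable subgroup, which contains $\F_2$ by the Tits alternative \cite{Tits}.
\end{proof}

\begin{example}
Free subgroups are not essential here. Let $G$ be a free Burnside group of odd exponent at least $665$ on generators $a,b,c,d$. The subgroups $\la a,b\ra$ and $\la c,d\ra$ are non-amenable by \cite{Ad}, and the retraction onto $\la a,b\ra$ shows that they intersect trivially. So $B(G)$ has no normal diagonal.
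\end{example}

Our last result makes no assumption about the subgroups or the ideals of $B(G)$, and uses property (T) instead. We need an infinite dimensional representation that stays irreducible when tensored with any finite dimensional irreducible representation. The construction is in the spirit of Kishimoto's work on pure states and outer automorphisms \cite{Kis}, and uses the convexity argument of Christensen \cite{Chr}.

\begin{lemma}\label{lem:generic}
Let $G$ be a countably infinite group whose non-trivial conjugacy classes are infinite, and let $\Pi$ be a countable set of non-trivial finite dimensional irreducible representations of $G$. There is a tempered irreducible representation $\sigma$ which is not contained in $\sigma\otimes\pi$ for any $\pi\in\Pi$.
\end{lemma}

\begin{proof}
Write $C=C^*_r(G)$ and $N=VN(G)$, so that $N$ is a $\mathrm{II}_1$ factor. For $\pi\in\Pi$ of dimension $n$, Fell's absorption principle gives a normal unital $*$-homomorphism $\alpha\colon N\to M_n(N)$ with $\alpha(\lambda(s))=\lambda(s)\otimes\pi(s)$. For a column $y\in M_{n,1}(C)$, let $E(\pi,y)$ be the weak*-closed convex set of states $\omega$ of $C$ such that
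$$|\omega(b-y^*\alpha(b)y)|\le\tfrac14\|b\|\qquad(b\in C).$$
Let $\omega=\sigma_{\eta,\eta}$ be a pure state of $C$, with $\sigma$ irreducible, and suppose that an isometry $V$ intertwines $\sigma$ with $\sigma\otimes\pi$. Approximating $V\eta$ by vectors $\sigma(y)\eta$, we see that $\omega\in E(\pi,y)$ for some $y$ in a fixed countable dense subset of $M_{n,1}(C)$.

Suppose that the lemma fails. The pure states of $C$ form a Baire space, so one of these countably many sets, say $E=E(\pi,y)$, contains a non-empty open set of pure states. By Choquet's lemma, the open slices containing an extreme point of a compact convex set form a neighbourhood base at that point. So there are a self-adjoint $h\in C$ and $\delta>0$ such that $q=1_{[\delta,\infty)}(h)\in N$ is non-zero and every pure state with $\omega(h)>0$ lies in $E$. The states whose spectral measure for $h$ is carried by $[\delta,\infty)$ form a weak*-closed face. Its extreme points lie in $E$, and so the whole face does, by the Krein-Milman theorem. In particular, $E$ contains the vector states coming from the range of $q$. As the norm is at most twice the numerical radius,
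$$\|q(b-y^*\alpha(b)y)q\|\le\tfrac12\|b\|$$
for $b\in C$, and hence for $b\in N$ by Kaplansky's density theorem.

It follows that $\|q-qy^*\alpha(w)yw^*\|\le\frac12$ for every unitary $w$ of $qNq$. Let $\xi$ be the unique element of least $2$-norm in the weak*-closed convex hull of these elements $\alpha(w)yw^*$. Then $\xi=\xi q\neq0$, and by uniqueness $\alpha(b)\xi=\xi b$ for $b\in qNq$. Choose partial isometries $v_1=q,v_2,\dots,v_m$ in $N$ with $v_i^*v_i\le q$ and $\sum_iv_iv_i^*=1$, and put $\xi'=\sum_i\alpha(v_i)\xi v_i^*$. Then $\xi'q=\xi\neq0$, and for $b\in N$,
$$\alpha(b)\xi'=\sum_{i,j}\alpha(v_j)\alpha(v_j^*bv_i)\xi v_i^*=\sum_{i,j}\alpha(v_j)\xi v_j^*bv_iv_i^*=\xi'b.$$
The Fourier coefficients $c\in\ell^2(G,\C^n)$ of $\xi'$ therefore satisfy $c(sts^{-1})=\pi(s)c(t)$. The assumption on conjugacy classes forces $c(t)=0$ for $t\neq e$, and $c(e)=0$ because $\pi$ has no non-zero invariant vectors. This contradicts $\xi'\neq0$.
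\end{proof}

Let $G$ be a discrete group with property (T), and let $\widehat G_{\mathrm{fd}}$ be the set of equivalence classes of its finite dimensional irreducible representations. We recall that $G$ is finitely generated, that $\widehat G_{\mathrm{fd}}$ has only finitely many elements of each dimension, and that the central support $z_\pi$ of each $\pi\in\widehat G_{\mathrm{fd}}$ belongs to $C^*(G)$ (see \cite{Wang} and \cite[Chapter 17]{BO}). We identify $z_\pi C^*(G)$ with $B(\mc H_\pi)$.

\begin{theorem}\label{thm:T}
If a discrete group $G$ contains an infinite group with property (T), then $B(G)$ has no normal diagonal.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:open}, we may assume that $G$ itself is infinite with property (T). Being finitely generated, $G$ has an infinite quotient $Q$ all of whose non-trivial normal subgroups have finite index. The group $Q$ has property (T), so it is not amenable. The union of its finite conjugacy classes is an amenable normal subgroup, and must therefore be trivial. Apply Lemma \ref{lem:generic} to $Q$ and all non-trivial elements of $\widehat Q_{\mathrm{fd}}$, and regard the resulting $\sigma$ as a representation of $G$. It is infinite dimensional, since $Q$ is not amenable.

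If $\pi\in\widehat G_{\mathrm{fd}}$ and $\sigma\subset\sigma\otimes\pi$, then the kernel of $G\to Q$ fixes a non-zero vector of $\pi$. So $\pi$ factors through $Q$, and hence is trivial. For any $\pi\in\widehat G_{\mathrm{fd}}$, the trivial representation occurs exactly once in $\pi\otimes\bar\pi$, and consequently
$$\mathrm{End}_G(\bar\pi\otimes\sigma)\cong\mathrm{Hom}_G(\sigma,\pi\otimes\bar\pi\otimes\sigma)\cong\C.$$
That is, $\bar\pi\otimes\sigma$ is irreducible. Fix a unit vector $\eta\in\mc H_\sigma$ and put $u=\sigma_{\eta,\eta}$.

Let $\pi\in\widehat G_{\mathrm{fd}}$, let $\zeta_1,\dots,\zeta_n$ be an orthonormal basis of $\mc H_\pi$ with matrix units $E_{ij}$, and put $\xi_\pi=n^{-1/2}\sum_j\zeta_j\otimes\bar\zeta_j$. Let $\theta$ be a unit vector in $\mc H_{\bar\pi}\otimes\mc H_\sigma$. The algebra $M_n(C^*(G))$ acts irreducibly on $\C^n\otimes\mc H_{\bar\pi}\otimes\mc H_\sigma$. By the unitary form of Kadison's transitivity theorem, it contains a unitary that sends $\delta_1\otimes\bar\zeta_j\otimes\eta$ to $\delta_j\otimes\theta$ for each $j$. The entries $b_1,\dots,b_n$ of its first column satisfy
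$$\sum_ib_i^*b_i=1,\qquad(\bar\pi\otimes\sigma)(b_i)(\bar\zeta_j\otimes\eta)=\delta_{ij}\theta.$$
In $z_\pi C^*(G)\otimes C^*(G)$, define
$$r_\pi=n^{-1/2}\sum_iE_{1i}\otimes b_i,\qquad x_\pi=r_\pi^*r_\pi=\frac1n\sum_{i,j}E_{ij}\otimes b_i^*b_j.$$
Then $\|x_\pi\|=\frac1n\|\sum_ib_ib_i^*\|\le1$. When the two factors act through $\pi$ and $\bar\pi\otimes\sigma$, we have $r_\pi(\xi_\pi\otimes\eta)=\zeta_1\otimes\theta$, and so
\begin{equation}\label{eq:one}
\la x_\pi(\xi_\pi\otimes\eta),\xi_\pi\otimes\eta\ra=1.
\end{equation}

The orthogonal sum $x=\sum_\pi x_\pi$ is a positive contraction in $\mc W$, and we claim that $x\in\mc F(G)$. Let $v$ be a state. The series $\sum_\pi(v\otimes\id)(x_\pi)$ converges in norm, since its terms are bounded by $\la z_\pi,v\ra$. The element $(\id\otimes v)(x_\pi)$ is a positive matrix in $z_\pi C^*(G)$ with trace $1/\dim\pi$. Thus $\sum_\pi(\id\otimes v)(x_\pi)$ has orthogonal terms whose norms tend to zero, and it converges in norm too. This proves the claim.

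Since $\sigma$ has no finite dimensional subrepresentation, neither does $\sigma\otimes\rho$ for any $\rho$. Hence $L_ux=0$. Now let $p\in C^*(G)$ be the central support of the trivial representation. In a tensor product of two representations, $\Delta(p)$ is the projection onto the invariant vectors. So $\Delta(p)=\sum_\pi P_\pi$, where $P_\pi\in z_\pi C^*(G)\otimes z_{\bar\pi}C^*(G)$ is the projection onto $\C\xi_\pi$. By \eqref{eq:one}, the positive contraction $R_ux$ has expectation $1$ at each $\xi_\pi$, and therefore $\Delta(p)R_ux=\Delta(p)$. If $B(G)$ had a normal diagonal, Lemma \ref{lem:Phi} would give
\[0=\Phi(L_ux)=\Phi(R_ux)=\Phi(\Delta(p)R_ux)=\Phi(\Delta(p))=1.\qedhere\]
\end{proof}

Together with Theorem \ref{thm:square} and Corollaries \ref{cor:conn} and \ref{cor:free}, this completes the proof of Theorem \ref{thm:main}.

\section{Closing Remarks}\label{sec:end}

It remains to decide whether the square in Theorem \ref{thm:main}(1) is ever needed.

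\begin{prob}
Is there a non-amenable locally compact group $G$ for which $B(G)$ has a normal diagonal?
\end{prob}

A discrete example would be very unusual. A normal diagonal implies operator Connes-amenability, so the group would have the factorization property by \cite[Theorem 4.2]{RSW}. By the results above, it would contain no infinite subgroup with property (T), its non-amenable subgroups would be closed under finite intersections, and its non-tempered representations would be closed under tensor products. We know of no non-amenable group with all of these properties.

Our arguments do not settle the corresponding questions for operator Connes-amenability. That property only requires a diagonal on a subspace of $\mc F(G)$ (see \cite[Section 2]{RSW}), and the case of $\F_2$ shows that the triangular sums in the proof of Theorem \ref{thm:ideal} can lead outside it. It is therefore not clear whether passing to the square also repairs the weaker notion. The first case to consider is the following.

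\begin{prob}
Is $B(\F_2\times\F_2)$ operator Connes-amenable?
\end{prob}

\end{document}
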